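\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bd}{Bd}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\bf THE KERNEL OF THE LIFTING HOMOMORPHISM\\
AND THE SPACE OF BRANCHED COVERINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Mulazzani and Piergallini proved that the group of braids liftable
to a simple branched covering $F\to B^2$ is generated by liftable powers of
half-twists. We show that, for every connected covering of order $d\ge4$, the
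liftable squares and cubes of the non-liftable half-twists generate exactly the
kernel of the lifting homomorphism.\\
This follows from a more general result: the space of all branched coverings
$F\to B^2$ of order $d$ with given boundary values is $(d-3)$-connected,
whatever the genus of $F$. The bound is sharp whenever the first Betti number
of $F$ exceeds $d$. In the remaining cases the space was known to be
contractible.

\medskip\noindent
{\sl Key words and phrases\/}: branched covering of the disk, liftable braid,
mapping class group, Hurwitz space, arc complex.

\smallskip\noindent
{\sl 2020 Mathematics Subject Classification\/}: 57M12, 57K20, 14H30.
\end{abstract}

\section*{Introduction}

Let $F$ be a compact connected oriented surface and let $p:F\to B^2$ be an
orientation preserving branched covering of order $d$. We write $d_x$ for the
local order of $p$ at $x$. The covering is {\sl simple} if over each branch
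point there is just one singular point, and its local order is $2$.

Assume that $p$ is simple with $n$ branch points, and regard the braid group
$\cB_n$ as the mapping class group of $B^2$ with these points marked. A braid
is {\sl liftable} if it is represented by a homeomorphism $h$ such that
$hp=pk$ for some homeomorphism $k$ of $F$ fixing $\Bd F$ pointwise. The
liftable braids form a subgroup $\cL_p\subset\cB_n$ of finite index, and
$h\mapsto k$ defines the {\sl lifting homomorphism}
$$\lambda_p:\cL_p\to\cM_{\Bd F}(F)$$
to the mapping class group of $F$ relative to its boundary.

An {\sl interval} is a simple arc $x\subset\Int B^2$ that joins two branch
points and avoids the others. The same letter denotes the half-twist around
it. The interval has {\sl type} $1$, $2$ or $3$ according to whether the
transpositions at its ends, compared along $x$, are equal, are disjoint, or
share one letter. If $x$ has type $i$, then $x^i$ is its least positive
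liftable power \cite[Lemma 2.3]{MP}. Intervals of type $1$ lift to Dehn
twists. We denote by $\cN_p$ the subgroup generated by the squares of the
intervals of type $2$ and the cubes of the intervals of type $3$. It is normal
in $\cL_p$ and contained in $\ker\lambda_p$.

\medskip

The main theorem of Mulazzani and Piergallini \cite[Theorem B]{MP} says that
$\cL_p$ is generated by $\cN_p$ and the intervals of type $1$. Explicit finite
generating sets were later given by Wajnryb and Wi\'sniowska-Wajnryb
\cite{WW}. In \cite{MP} the theorem is presented as a first step towards
finding normal generators of $\ker\lambda_p$ for every $p$.

Such generators were found by Birman and Wajnryb \cite{BW} in order $3$ and
by Apostolakis \cite{Ap} in order $4$, for the particular coverings needed to
study $3$-manifolds. The related problem about moves on labelled links was
solved in all orders $d\ge4$ by Bobtcheva and Piergallini \cite{BP}, by means
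of Kirby calculus. Licata and V\'ertesi \cite{LV} give a procedure for
computing the lifting of a given braid. We know of no earlier description of
the kernel for $d\ge5$. Our first theorem describes it for all $d\ge4$, and so
identifies the quotient $\cL_p/\cN_p$ whose generators are provided by
\cite{MP}.

\begin{thmA}
Let $p:F\to B^2$ be a connected simple branched covering of order $d$ with $n$
branch points. If $d\ge4$, or if $d=3$ and $n\le5$, the sequence
$$1\longrightarrow\cN_p\longrightarrow\cL_p
\stackrel{\lambda_p}{\longrightarrow}\cM_{\Bd F}(F)\longrightarrow1$$
is exact. If $d=3$ and $n\ge6$, then $\cN_p$ has infinite index in
$\ker\lambda_p$.
\end{thmA}

The surjectivity of $\lambda_p$ for $d\ge3$ is known (see \cite{BE79,MM}); the
new part is the kernel. For $d=2$ both $\cN_p$ and $\ker\lambda_p$ are trivial
\cite{BH}. We do not determine the additional generators needed for $d=3$, for
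which we refer to \cite{BW}.

\begin{cor}
Let $d\ge4$. Then $\ker\lambda_p$ is normally generated in $\cL_p$ by finitely
many squares and cubes of intervals. If $F$ has genus $g\ge2$ and connected
boundary, the least number of intervals of type $1$ that generate $\cL_p$
together with $\cN_p$ is $2g+1$.
\end{cor}

Theorem A is a statement about the fundamental group of a space of coverings,
which we now introduce. A {\sl marked surface of order $d$} is a compact
connected oriented surface $F$ with $d\ge1$ marked points in $\Bd F$, at least
one in each boundary component. If $F$ has genus $g$ and $r$ boundary
components, we put
$$\beta=\beta(F)=2g+r-1,\qquad n=\beta+d-1.$$
Thus $\beta$ is the first Betti number of $F$. We fix a base point $*\in S^1$
and an orientation preserving covering $\pi:\Bd F\to S^1$ whose fibre over $*$
is the set of marked points.

Let $\cC(F)$ be the space of all the branched coverings $F\to B^2$ extending
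$\pi$, simple or not, modulo the homeomorphisms of $F$ that are isotopic to
the identity relative to $\Bd F$. Its topology is recalled in Section
\ref{space}. Bianchi \cite{Bi21} proved, in the language of moduli spaces,
that $\cC(F)$ is contractible when $\beta\le d$. The next two theorems give
its exact connectivity in all the other cases.

\begin{thmB}
For every marked surface $F$ of order $d\ge2$, the space $\cC(F)$ is
$(d-3)$-connected.
\end{thmB}

\begin{thmC}
If $\beta>d\ge2$, then $\cC(F)$ is not $(d-2)$-connected. For $d\ge3$ the
group $\pi_{d-2}(\cC(F))$ maps onto $\Z$.
\end{thmC}

The group $\cM_{\Bd F}(F)$ acts freely on $\cC(F)$, and the quotient is the
completed Hurwitz space of \cite{Bi21}. So the forgetful map from this Hurwitz
space to the moduli space of Riemann surfaces with $r$ directed points is
$(d-2)$-connected in every genus, and it is not $(d-1)$-connected when
$\beta>d$. This answers, for the completed spaces, the question about the
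connectivity of the forgetful map raised in the introduction of \cite{Bi21}.
The recent results of \cite{LL,Bi26,Wen} are of a different kind: they concern
the homology of Hurwitz spaces in large genus and their rational Picard
groups.

\medskip

In Section \ref{space} we describe $\cC(F)$ and its fundamental group. In
Section \ref{curves} we compare $\cC(F)$ with a complex $A(F)$ of arcs in $F$.
The comparison is used in both directions in Section \ref{sheet}. When
$\beta\le d$, it turns the Riemann--Roch theorem into a connectivity bound for
$A(F)$. We extend that bound to $\beta>d$ by adding a marked point to $F$,
which is the main step, and then transfer it back to $\cC(F)$ to get Theorem
B. Theorems C and A are proved in Section \ref{sharp}.

Several ingredients come from elsewhere. Resolving a Hurwitz space by curves
in the disk is the method of Ellenberg, Venkatesh and Westerland \cite{EVW}.
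For simple coverings, Lemma \ref{curvecomplex} is due to Wen \cite[\S3.1]{Wen}.
For $d=2$, the complex $A(F)$ is the disordered arc complex of Harr, Vistrup
and Wahl \cite{HVW}, and ordered arc systems filling $F$ appear in
\cite{CHS,LV}. The use of sums over fibres in Section \ref{sharp} is in the
spirit of the degree bound of Berstein and Edmonds \cite{BE78}.

\section{The space of branched coverings}\label{space}

In Sections \ref{space}--\ref{sheet} a marked surface is allowed to have one
{\sl puncture}, that is, a distinguished point $z\in\Int F$. In that case all
homeomorphisms and isotopies of $F$ fix $z$, and all arcs avoid it. The
numbers $\beta$ and $n$ do not take the puncture into account. We put $\eps=1$
if there is a puncture and $\eps=0$ otherwise.

We identify $\Int B^2$ radially with $\C$. The {\sl divisor} of a class
$[p]\in\cC(F)$ is
$$\sum_{x\in F}(d_x-1)\,p(x)+\eps\,p(z).$$
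It has degree $n+\eps$ by the Riemann--Hurwitz formula. A {\sl simple point}
of $p$ is a branch point having multiplicity one in the divisor.

Choose disjoint closed round disks $U_1,\dots,U_s\subset\C$ centred at the
points of the divisor. The classes of the coverings that agree with $p$
outside $p^{-1}(\Int U_1\cup\dots\cup\Int U_s)$ form a {\sl standard
neighbourhood} of $[p]$. These sets are a basis for the topology of $\cC(F)$
(cf.\ \cite{Bi21}).

Standard neighbourhoods have natural coordinates. Each component of
$p^{-1}(U_i)$ is a disk, of some order $e$ over $U_i$. When $e\ge2$, the
coverings of $U_i$ by this disk with the given boundary values correspond, up
to isotopy, to the polynomials
$$\zeta^e+c_2\zeta^{e-2}+\dots+c_e$$
whose critical values lie in $\Int U_i$. We take the coefficients as
coordinates, together with the position of $z$ if there is a puncture. In this
way $\cC(F)$ becomes a complex manifold of dimension $n+\eps$. Indeed, the
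transition maps are continuous, and they are holomorphic off the hypersurface
where the divisor has a multiple point, because there the points of the
divisor are local coordinates.

Let $S_s\subset\cC(F)$ be the set where the divisor has exactly $s$ distinct
points. In a standard neighbourhood of a point of $S_s$, each $U_i$ contains
at least one point of the divisor. It contains only one precisely when all the
polynomials over $U_i$ have the form $\zeta^e+c$ with the same $c$, and
$p(z)=c$ if $z$ lies over $U_i$. Hence $S_s$ is a submanifold of real
codimension $2(n+\eps-s)$, and it is closed in the open set
$$M_s=S_s\cup S_{s+1}\cup\dots\cup S_{n+\eps}.$$

The following lemma is Bianchi's theorem \cite{Bi21}. We recall the argument,
in order to include the punctured case.

\begin{lemma}\label{RR}
If $\beta\le d$, then $\cC(F)$ is contractible.
\end{lemma}

\begin{proof}
If $F$ is an unpunctured disk, $\cC(F)$ is the affine space of the polynomials
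above, with $e=d$. Otherwise, let $\mathcal T$ be the Teichm\"uller space of
closed Riemann surfaces of genus $g$ with $r$ points $Q_j$, a non-zero tangent
vector at each $Q_j$, and $\eps$ further points. It is contractible, of
complex dimension $3g-3+2r+\eps$.

Let $d_j$ be the number of marked points in the $j$-th component of $\Bd F$.
By the Riemann existence theorem, an element of $\cC(F)$ amounts to a point of
$\mathcal T$ together with a meromorphic function on the corresponding
surface, having polar divisor $\sum d_jQ_j$ and leading coefficient $1$ at
each $Q_j$ with respect to the tangent vector.

The divisor $\sum(d_j-1)Q_j$ has degree $d-r\ge2g-1$, so its first cohomology
vanishes. Therefore the leading coefficients can be prescribed freely, and the
functions in question form an affine bundle of rank $d-r-g+1$ over
$\mathcal T$. Its total space is a contractible manifold of complex dimension
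$n+\eps$. The bijection from it to $\cC(F)$ is continuous, hence it is a
homeomorphism by invariance of domain.
\end{proof}

\begin{lemma}\label{pi1}
Let $p:F\to B^2$ be a connected simple covering, and mark $F$ by $p^{-1}(*)$,
with no puncture. Then $\pi_1(\cC(F),[p])\cong\ker\lambda_p/\cN_p$. If
$\cC(F)$ is connected, then $\lambda_p$ is surjective.
\end{lemma}

\begin{proof}
The stratum $S_n$ consists of the simple coverings. It is a covering space of
the configuration space of $n$ points in $\C$, on whose fibre a braid $h$ acts
by $[p]\mapsto[hp]$. We have $[hp]=[p]$ if and only if $hp=pk$ with $k$
isotopic to the identity. So $\pi_1(S_n,[p])=\ker\lambda_p$.

Since $S_{n-1}$ has codimension $2$ and the other strata have codimension at
least $4$, the group $\pi_1(\cC(F),[p])$ is the quotient of $\ker\lambda_p$ by
the subgroup generated by all the meridians of $S_{n-1}$. Over the double
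point of the divisor of a covering in $S_{n-1}$ there are two possibilities.

If there are two singular points of local order $2$, the difference of their
values is a transverse coordinate. The meridian is then the square of an
interval of type $2$.

If there is one singular point of local order $3$, the local model is
$\zeta^3+c_2\zeta+c_3$. The two critical values differ by a constant multiple
of $c_2^{3/2}$, so the meridian is the cube of an interval of type $3$.

Conversely, an interval of type $2$ or $3$ has a neighbourhood covered by
disks. Shrinking the interval to a point gives a path to $S_{n-1}$, whose
meridian is the corresponding power. Thus the meridians generate $\cN_p$.

If $\cC(F)$ is connected, so is $S_n$. Then, for every homeomorphism $k$
fixing $\Bd F$, there is a braid $h$ with $[hp]=[pk]$. This says that the class
of $k$ is in the image of $\lambda_p$.
\end{proof}

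\section{Curves in the disk and arcs in the surface}\label{curves}

By convention, $(-1)$-connected means non-empty, and $j$-connected is no
condition for $j\le-2$. A map is $j$-connected if its homotopy fibres are
$(j-1)$-connected. We recall that the join of an $i$-connected space and a
$j$-connected space is $(i+j+2)$-connected. The following standard remark will
be used twice.

\begin{lemma}\label{attach}
Let a complex $X$ be obtained from a subcomplex $Y$ in finitely many stages.
Suppose that each stage attaches joins $\Delta^{k-1}*L$ along
$(\Bd\Delta^{k-1})*L$, where $k\ge1$ and $L$ is $(m-k-1)$-connected. If $X$ is
$(m-2)$-connected, then so is $Y$.
\end{lemma}

\begin{proof}
The space $\Delta^{k-1}*L$ is contractible and $(\Bd\Delta^{k-1})*L$ is
$(m-2)$-connected. So the inclusion $Y\subset X$ is $(m-1)$-connected.
\end{proof}

For the next lemma only, let $p:F\to B^2$ be a branched covering of order $d$
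whose total space has any number $c$ of components. Fix a non-empty finite set
of base points in $S^1$ and a finite set $V\subset\Int B^2$ containing the
branch points. Fix also a set $W\subset V$ of $w$ points, over each of which
there is just one singular point, of local order $2$.

A {\sl curve} is a simple arc from a base point to a point of $W$, with
interior in $\Int B^2-V$, considered up to isotopy. A {\sl system of curves}
is a set of curves that can be made disjoint except at the base points. The
systems are the simplices of a complex $X$, which is $(w-2)$-connected by a
theorem of Hatcher and Wahl \cite[Proposition 7.2]{HW}. (Their theorem holds
for any connected surface with boundary; here the points of $V-W$ are treated
as boundary components.)

Given a system $\alpha$, let $p^\alpha:F^\alpha\to B^2_\alpha$ be the covering
induced over the disk cut along $\alpha$. The surface $F$ is recovered from
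$F^\alpha$ by attaching one band for each curve. We denote by $K(p)\subset X$
the subcomplex of the systems $\alpha$ such that $F^\alpha$ still has $c$
components.

\begin{lemma}\label{curvecomplex}
The complex $K(p)$ is $(w-d+c-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=0$ being vacuous as $c\le d$. The {\sl
bad part} of a system $\alpha$ is the set of its curves whose bands join
different components of $F^\alpha$. It is empty if and only if
$\alpha\in K(p)$. Attaching the other bands does not change the set of
components, so the bad part is its own bad part. Moreover, the bad part of a
face of $\alpha$ is contained in the bad part of $\alpha$.

We filter $X$ by the cardinality of the bad part. Let $\alpha$ be a system of
$k\ge1$ curves which is its own bad part. The systems with bad part $\alpha$
are $\alpha$ itself and the unions of $\alpha$ with the simplices of
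$K(p^\alpha)$. Here all the copies of the base points in $B^2_\alpha$ are
taken as base points. So the $k$-th stage of the filtration attaches the joins
$\alpha*K(p^\alpha)$ along $(\Bd\alpha)*K(p^\alpha)$.

The surface $F^\alpha$ has at least $c+1$ components and $w-k$ points of $W$
are left. By induction, $K(p^\alpha)$ is $(w-k-d+c-1)$-connected. We conclude
by Lemma \ref{attach}, with $m=w-d+c\le w$.
\end{proof}

Now let $F$ be a marked surface again. For $[p]\in\cC(F)$ we form $K(p)$ with
the single base point $*$, taking as $V$ the support of the divisor and as $W$
the set of simple points. Suppose that $[p]$ lies in a stratum of real
codimension $m$. A point of multiplicity $\nu\ge2$ in the divisor contributes
at most $\nu$ to $n-w$, and it contributes $2(\nu-1)\ge\nu$ to $m$. Hence
$n-w\le m$. Since $\beta=n-d+1$, Lemma \ref{curvecomplex} shows that
\begin{equation}\label{stalk}
K(p)\ \text{ is $(\beta-m-2)$-connected.}
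\end{equation}

The curves of a system are ordered from left to right at $*$. Let $E_k$ be the
set of the pairs $([p],\alpha)$, where $\alpha\in K(p)$ consists of $k\ge1$
curves. Such a system persists over any standard neighbourhood of $[p]$: we
make it avoid the disks $U_i$ other than those around its endpoints, and we
let the endpoints follow the branch points. Distinct systems remain distinct.
We topologize $E_k$ so that these local sections are open embeddings. Then
$E_k$ is a manifold, the projection $E_k\to\cC(F)$ is a local homeomorphism,
and it is a covering over each stratum.

Forgetting curves makes the $E_k$ into a semi-simplicial space, with $E_k$ in
dimension $k-1$. We denote its realization by $E$. The fibre of $E\to\cC(F)$
over $[p]$ is $K(p)$.

\begin{lemma}\label{resolution}
The projection $E\to\cC(F)$ is $(\beta-1)$-connected.
\end{lemma}

\begin{proof}
We show that $E|_{M_s}\to M_s$ is $(\beta-1)$-connected, by descending
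induction on $s$. Over $M_{n+\eps}=S_{n+\eps}$ the projection is a bundle,
whose fibres are $(\beta-2)$-connected by (\ref{stalk}).

For the inductive step, put $S=S_s$ and let $m$ be its codimension. Choose an
open tubular neighbourhood $T$ of $S$ in $M_s$, so thin that each normal disk
lies in a standard neighbourhood of its centre, and put $T^*=T-S$. By letting
systems persist along the normal disks, we embed $T\times_SE_k|_S$ as an open
subset of $E_k$, compatibly with the face maps. This subset and
$E_k|_{M_{s+1}}$ cover $E_k|_{M_s}$. Therefore $E|_{M_s}$ is the homotopy
pushout of
$$E|_{M_{s+1}}\longleftarrow T^*\times_SE|_S\longrightarrow T\times_SE|_S .$$
Let $P$ be the homotopy pushout obtained by replacing $E|_{M_{s+1}}$ with
$M_{s+1}$. By induction, $E|_{M_s}\to P$ is $(\beta-1)$-connected.

The map $P\to M_s$ is in turn a cobase change of $J\to T$, where $J$ is the
homotopy pushout of
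$$T^*\longleftarrow T^*\times_SE|_S\longrightarrow T\times_SE|_S .$$
Up to homotopy, $J\to T\simeq S$ is a bundle with fibres $S^{m-1}*K(p)$. These
joins are $(\beta-2)$-connected by (\ref{stalk}). So $J\to T$, and hence
$P\to M_s$, is $(\beta-1)$-connected.
\end{proof}

We now pass to arcs in $F$. An {\sl ordered system of arcs} is a sequence
$\sigma=(a_1,\dots,a_k)$ of properly embedded arcs, disjoint except at their
ends and considered up to isotopy, such that:
\begin{itemize}
\item[(1)] each $a_i$ joins two distinct marked points;
\item[(2)] at every marked point, the arcs ending there occur from left to
right in the order of their indices;
\item[(3)] the surface $F^\sigma$ obtained by cutting $F$ along $\sigma$ is
connected.
\end{itemize}
The ordered systems of $k$ arcs are the $(k-1)$-simplices of a semi-simplicial
set, whose face maps delete arcs. We write $A(F)$ for it and for its
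realization.

We mark $F^\sigma$ by keeping the rightmost copy of each marked point. Every
boundary component of $F^\sigma$ is then marked. It suffices to check this for
a single arc. The right-hand sides of the arc, as seen from its two ends, are
opposite sides, so each of its two copies contains a marked point. Thus
$F^\sigma$ is a marked surface of order $d$, with $\beta(F^\sigma)=\beta-k$.
The ordered systems in $F$ that properly extend $\sigma$ on the right
correspond to the simplices of $A(F^\sigma)$.

For a curve of $K(p)$, the two liftings that end at the singular point form an
arc between distinct marked points. In this way a system $\alpha\in K(p)$
lifts to an ordered system of arcs, and we obtain a map $E\to A(F)$. The space
$E_k$ is the disjoint union of the open subsets $E_\sigma$ on which the
lifting is $\sigma$.

\begin{lemma}\label{cut}
The space $E_\sigma$ is weakly homotopy equivalent to $\cC(F^\sigma)$.
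Consequently, if $\cC(F^\sigma)$ is $j$-connected for every simplex $\sigma$
of $A(F)$, then $E\to A(F)$ is $(j+1)$-connected.
\end{lemma}

\begin{proof}
For this proof we spread the initial points of the curves over $k$ fixed
points of $S^1$ close to $*$, and do the same with the ends of the arcs in
$F$. Let $Z$ be the space of $k$-tuples of disjoint smooth arcs in $B^2$ that
start radially from these points and meet $S^1$ nowhere else. Shrinking the
arcs shows that $Z$ is contractible. Let $\widetilde E\subset\cC(F)\times Z$
consist of the pairs $([p],\alpha)$ such that $\alpha$ represents a simplex of
$K(p)$ lifting to $\sigma$.

The projection $\widetilde E\to E_\sigma$ is a Serre microfibration. Indeed,
along a homotopy in $E_\sigma$ the $k$ endpoints move continuously, and we can
make the curves follow them by an ambient isotopy. By compactness, the curves
avoid the rest of the divisor for a short time. A fibre of this projection is
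one isotopy class of tuples of arcs with fixed endpoints in a punctured disk,
so it is contractible \cite{Gr}. A Serre microfibration with contractible
fibres is a Serre fibration \cite[Lemma 2.2]{We}. Hence
$\widetilde E\to E_\sigma$ is a weak equivalence.

The projection $\widetilde E\to Z$ is locally trivial, by isotopy extension,
since the diffeomorphisms of $B^2$ fixing $S^1$ act on both spaces. It remains
to identify its fibre over a fixed tuple $\alpha$.

A class in this fibre has a representative $p$ for which the lifting of
$\alpha$ is exactly $\sigma$. We can also put in a standard position the other
$d-2$ liftings of each curve. These are slits with a free end, and cutting
along them does not change the surface. Then $p^\alpha$ is a covering of a
disk by $F^\sigma$, and every element of $\cC(F^\sigma)$ arises in this way,
by regluing. Its class depends only on $[p]$, because a homeomorphism of $F$
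that fixes $\sigma$ and is isotopic to the identity is so relative to
$\sigma$. This bijection between the fibre and $\cC(F^\sigma)$ respects small
standard neighbourhoods, so it is a homeomorphism.

The last assertion follows, since a levelwise $(j+1)$-connected map of
semi-simplicial spaces has $(j+1)$-connected realization
\cite[Lemma 2.4]{ERW}.
\end{proof}

\section{Adding a marked point}\label{sheet}

We first apply the comparison of Section \ref{curves} in the range where the
spaces of coverings are known.

\begin{lemma}\label{anchor}
If $\beta\le d$, then $A(F)$ is $(\beta-2)$-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{RR}, the space $\cC(F)$ and all the spaces $\cC(F^\sigma)$ are
contractible. So $E$ is $(\beta-2)$-connected by Lemma \ref{resolution}, and
$E\to A(F)$ is a weak equivalence by Lemma \ref{cut}.
\end{proof}

The next lemma is the main step. Its proof is the reason for allowing a
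puncture.

\begin{lemma}\label{main}
For every marked surface $F$, punctured or not, the complex $A(F)$ is
$(\min\{\beta,d-1\}-2)$-connected.
\end{lemma}

\begin{proof}
For $\beta\le d$ this follows from Lemma \ref{anchor}. We assume
$\beta\ge d+1$ and use induction on
$$\kappa(F)=2(\beta-d)+\eps,$$
for all the orders $d$ at once. We have to prove that $A(F)$ is
$(d-3)$-connected.

We define an unpunctured marked surface $F^+$ of order $d+1$, with a new
marked point $y$. If $F$ has no puncture, we put $y$ anywhere in $\Bd F$. If
$F$ has a puncture, we replace it by a boundary component and put $y$ there.
In both cases $A(F)$ is the subcomplex of $A(F^+)$ formed by the systems with
no arc ending at $y$. Moreover,
$$\beta^+:=\beta(F^+)=\beta+\eps\ge d+1,\qquad
\kappa(F^+)=\kappa(F)+\eps-2<\kappa(F).$$
By induction, $A(F^+)$ is $(d-2)$-connected.

The {\sl head} of a simplex of $A(F^+)$ is its initial segment up to and
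including the last arc that ends at $y$. The simplices with empty head are
those of $A(F)$. Deleting an arc of the head makes the head shorter, while
deleting any other arc leaves it unchanged. So the length of the head filters
$A(F^+)$ by subcomplexes.

Let $\tau$ be a head of length $k\ge1$. What follows $\tau$ in a simplex with
this head is an arbitrary ordered system in $(F^+)^\tau$ with no arc ending at
$y$. Let $F_\tau$ be obtained from $(F^+)^\tau$ by forgetting the marked point
$y$. If this leaves a boundary component unmarked, we collapse that component
to a puncture. Then $F_\tau$ is a marked surface of order $d$, and the $k$-th
stage of the filtration attaches the joins $\tau*A(F_\tau)$ along
$(\Bd\tau)*A(F_\tau)$.

There are two cases. Either $F_\tau$ is unpunctured and
$\beta(F_\tau)=\beta^+-k$, or it is punctured and
$\beta(F_\tau)=\beta^+-k-1$. In both cases
$$\kappa(F_\tau)\le2(\beta^+-k-d)=\kappa(F)+\eps-2k<\kappa(F)$$
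and
$$\min\{\beta(F_\tau),d-1\}\ge\min\{\beta^+-k-1,d-1\}\ge d-k.$$
By induction, $A(F_\tau)$ is $(d-k-2)$-connected. Lemma \ref{attach}, with
$m=d-1$, now shows that $A(F)$ is $(d-3)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem B]
We fix $d$ and use induction on $\beta$. For $\beta\le d$ we apply Lemma
\ref{RR}. Let $\beta>d$. All the spaces $\cC(F^\sigma)$ are $(d-3)$-connected
by induction, so $E\to A(F)$ is $(d-2)$-connected by Lemma \ref{cut}. Since
$A(F)$ is $(d-3)$-connected by Lemma \ref{main}, the same holds for $E$.
Finally, $E\to\cC(F)$ is $(\beta-1)$-connected by Lemma \ref{resolution}, and
$\beta-1\ge d$. Hence $\cC(F)$ is $(d-3)$-connected.
\end{proof}

\section{Sharpness and the lifting homomorphism}\label{sharp}

From now on there are no punctures. We prove Theorem C by constructing an
integer invariant of the $(d-2)$-spheres in $\cC(F)$, and a sphere on which it
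takes the value $\pm1$.

The polynomial models of Section \ref{space} fit together into a tautological
bundle over $\cC(F)$ with fibre $F$. Its structure group is the identity
component of the group of homeomorphisms of $F$ fixing $\Bd F$, which is
contractible \cite{Ha}. Therefore a map from a compact polyhedron to $\cC(F)$
is represented by a continuous family of actual coverings $p_v$, and a
representation given on a subpolyhedron can be extended.

Let $\Theta_m\subset(\R/\Z)^m$ be the union of the $m$ coordinate circles, and
put $\Lambda_m=(\frac12+\Z)^m\subset\R^m$. Consider a family of coverings
$p_v$, with $v\in\Bd B^{d-1}$, and a continuous family of maps
$h_v:F\to\Theta_{d+1}$, with $v\in B^{d-1}$. We allow $d=1$, in which case the
first family is empty. On the $d$-sphere $\Bd(B^{d-1}\times B^2)$ we define
$$f(v,t)=\sum_{x\in p_v^{-1}(t)}d_x\,h_v(x)\ \in\ (\R/\Z)^{d+1},$$
where $p_v$ is replaced by $\pi$ when $t\in S^1$.

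The map $f$ lifts to a map $\tilde f$ into $\R^{d+1}$; for $d=1$ this is
because $\Bd F$ is null-homologous in $F$. A sum of $d$ points of
$\Theta_{d+1}$ has at least one zero coordinate, so $\tilde f$ misses
$\Lambda_{d+1}$. We denote by $\ell$ the sum of the winding numbers of
$\tilde f$ around the points of $\Lambda_{d+1}$.

The integer $\ell$ is invariant under homotopies of the two families. In
particular, we may always make $h_v=h$ independent of $v$. If the sphere
$[p_v]$ is null-homotopic in $\cC(F)$, the formula for $f$ extends over
$B^{d-1}\times B^2$, and $\ell=0$. For fixed $h$ and $d\ge3$, the invariant is
additive, so it defines a homomorphism $\pi_{d-2}(\cC(F))\to\Z$.

\medskip

The permutation $\mu$ that sends each marked point to the next one along
$\Bd F$ is the total monodromy of $F$, and its sign is $(-1)^n$. A marked
surface is determined up to homeomorphism by $\mu$ and $\beta$.

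We also need the operation inverse to cutting. Let $G$ be a disjoint union of
marked surfaces, of total order $d$, whose boundary covers the boundary of a
disk $L$. We glue a disk $R$ to $L$ along a short arc near the base point, and
we glue to $G$ a $d$-fold simple covering of $R$ with one branch point. This
covering consists of $d-2$ disks, which do not change $G$, and a band joining
two prescribed sheets $i$ and $j$. We call this operation {\sl attaching a
band}. It multiplies the total monodromy by $(i\;j)$, and it extends every
covering $G\to L$ in a fixed way over $R$.

\begin{lemma}\label{sphere}
If $\beta=d+1$, there are families $p_v$ and $h_v$ with $\ell=\pm1$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, the surface $F$ is a torus with one hole,
and we let $h:F\to\Theta_2$ be a homotopy equivalence taking $\Bd F$ to the
commutator of the two circles. Then $\tilde f$ runs around a unit square, and
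$\ell=\pm1$.

Let $d\ge2$ and choose a marked point $y$. Since $n=2d$, the permutation $\mu$
is even. We can write $\mu=\mu'(y\;j_1)(y\;j_2)$, with $\mu'$ fixing $y$.
Indeed, if $\mu$ fixes $y$ we take $j_1=j_2$; otherwise $d\ge3$ and we take a
suitable $3$-cycle. As $\mu'$ is even, there is a marked surface $F'$ of order
$d-1$ with total monodromy $\mu'$ and $\beta(F')=d$.

So $F$ is obtained from $F'\sqcup D$, where $D$ is a disk of order one, by
attaching two bands $H_1$ and $H_2$, each joining $D$ to $F'$. Accordingly we
write $B^2=L\cup R_1\cup R_2$, with $H_i$ lying over $R_i$. Let $F_i$ be the
surface obtained by attaching only $H_i$. It has order $d$ and
$\beta(F_i)=d$, so $\cC(F_i)$ is contractible by Lemma \ref{RR}.

By induction there are coverings $p'_u:F'\to L$, for $u\in\Bd B^{d-2}$, and a
map $h':F'\to\Theta_d$, with invariant $\ell'=\pm1$. After a homotopy, $h'$
vanishes on the arcs of $\Bd F'$ lying over $L\cap(R_1\cup R_2)$. We extend it
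by zero to $F$.

We write $B^{d-1}=B^{d-2}\times[0,1]$ and $v=(u,\tau)$. On
$\Bd B^{d-2}\times[0,1]$, we let $p_v$ be the extension of $p'_u$ by a fixed
homeomorphism $D\to L$ and by the fixed coverings of $R_1$ and $R_2$. We
extend this family over $B^{d-2}\times\{0\}$ by a null-homotopy in $\cC(F_1)$,
keeping it fixed over $R_2$. We extend it over $B^{d-2}\times\{1\}$ by a
null-homotopy in $\cC(F_2)$, keeping it fixed over $R_1$.

Next, consider the real function on the strip $H_1\cup D\cup H_2$ that equals
$0$ on $H_1\cap F'$, equals $\tau$ on $D$, equals $1$ on $H_2\cap F'$, and is
linear along the two bands. Reducing it modulo $\Z$ and extending it by zero,
we get $g_\tau:F\to\R/\Z$. Observe that $g_0$ is supported in $H_2$ and $g_1$
is supported in $H_1$. We put $h_v=(h',g_\tau)$. This map takes values in
$\Theta_{d+1}$, because at every point one of $h'$ and $g_\tau$ vanishes.

It remains to compute $\ell$. We write $\tilde f=(\tilde f',\tilde f'')$, with
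values in $\R^d\times\R$. Its domain is the union of the {\sl side}
$\Bd(B^{d-2}\times B^2)\times[0,1]$ and the two {\sl caps}
$B^{d-2}\times B^2\times\{0\}$ and $B^{d-2}\times B^2\times\{1\}$.

On the side, $\tilde f'$ is independent of $\tau$. It is the map associated
with $p'_u$ and $h'$, extended constantly over $R_1$ and $R_2$. So it misses
$\Lambda_d$, and its winding numbers $\omega(q)$ around the points
$q\in\Lambda_d$ have sum $\ell'$, up to sign.

The function $f''$ depends only on $t$ and $\tau$. This is clear on the side.
On each cap it holds because $g_\tau$ is supported in the band on which the
covering is kept fixed. We normalize $\tilde f''$ to be $\tau$ for $t\in L$.
On the lower cap we then have $\tilde f''=0$ for $t\notin R_2$, while $f'=0$
for $t\in R_2$. On the upper cap we have $\tilde f''=1$ for $t\notin R_1$,
while $f'=0$ for $t\in R_1$.

Now fix $q\in\Lambda_d$. By the above, the sphere $\tilde f$ meets the line
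$\{q\}\times\R$ only with its lower cap, at height $0$, and with its upper
cap, at height $1$. On each cap, $\tilde f'$ has degree $\omega(q)$ over $q$.
Hence the winding number of $\tilde f$ around $(q,\frac12)$ is $\omega(q)$, up
to a sign independent of $q$. Around the other points of $\Lambda_{d+1}$ on
this line it is zero. Summing over $q$, we get $\ell=\pm\ell'=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
It suffices to find families with $\ell=\pm1$. For $\beta=d+1$ they are given
by Lemma \ref{sphere}. For $\beta>d+1$, the complex $A(F)$ is non-empty by
Lemma \ref{main}. So $F$ is obtained by attaching a band to a marked surface
of order $d$ with smaller $\beta$, on which we have $p_v$ and $h$ by
induction.

We extend $p_v$ by the fixed covering of the new disk $R$, and we extend $h$
arbitrarily. Over $R$ the map $\tilde f$ is independent of $v$, so it extends
over $B^{d-1}\times R$ without meeting $\Lambda_{d+1}$. Therefore $\ell$ is
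unchanged.
\end{proof}

\begin{proof}[Proof of Theorem A]
We mark $F$ by $p^{-1}(*)$, so that $\beta=n-d+1$. The space $\cC(F)$ is
simply connected for $d\ge4$ by Theorem B, and for $d=3$ and $n\le5$ by Lemma
\ref{RR}. In these cases the sequence is exact by Lemma \ref{pi1}. If $d=3$
and $n\ge6$, then $\beta>d$, and $\ker\lambda_p/\cN_p\cong\pi_1(\cC(F),[p])$
maps onto $\Z$ by Theorem C.
\end{proof}

\begin{proof}[Proof of the Corollary]
The braid group acts transitively on intervals and $\cL_p$ has finite index in
it. So $\cL_p$ has finitely many orbits of intervals. By Theorem A, the least
liftable powers of representatives of the orbits of types $2$ and $3$ normally
generate $\ker\lambda_p$.

Now let $g\ge2$. By the classification theorem \cite[Theorem A]{MP}, the
covering $p$ is equivalent to one obtained from a connected covering of genus
$g-1$ by attaching two bands between the same two sheets. The two new branch
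points are joined by an interval of type $1$, which lifts to the Dehn twist
about a non-separating curve. Since $\lambda_p$ is surjective, every twist
about a non-separating curve is the lifting of an interval.

By Theorem A, a set of intervals of type $1$ generates $\cL_p$ together with
$\cN_p$ if and only if their liftings generate $\cM_{\Bd F}(F)$. When $\Bd F$
is connected, Humphries' theorem says that this group is generated by $2g+1$
twists about non-separating curves, and by no smaller set of Dehn twists (see
\cite{FM}).
\end{proof}

\end{document}
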